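# Absence of thermalization in a Bose Josephson junction coupled to quasiparticle levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate oscillating in a double well has enough energy to lift a macroscopic number of atoms into higher trap levels. Self-consistent calculations find that this happens after a delay $\tau_c$ which grows with the level spacing $\Delta$, but they cannot decide whether $\tau_c$ ever becomes infinite. We answer this question for the exact $N$-particle dynamics of two condensate modes coupled to any fixed number of excited levels. For almost every $\Delta$, the quasiparticle number stays bounded, uniformly in $N$ and for all times, if and only if the Bogoliubov equations along the Josephson orbit have no exponentially growing solution. The couplings need not be small, and the junction may be delocalized or self-trapped. The unstable values of $\Delta$ have finite total length, and almost everywhere else $\tau_c=\infty$. In the stable case we also express the infinite-time average of the excitation energy at large $N$ through the Floquet modes.

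## I. INTRODUCTION

A Bose-Einstein condensate (BEC) in a double-well trap is one of the simplest isolated systems in which the decay of coherent motion can be studied. The two-mode theory predicts periodic oscillations of the population imbalance, which are either delocalized or self-trapped [1]. Experiments have found both long-lived [2] and strongly damped [3] oscillations. The higher trap levels offer a channel for damping, and we call atoms in these levels quasiparticles (QPs).

Trujillo-Martinez, Posazhennikova and Kroha coupled the two modes to $M$ such levels and integrated the Bogoliubov-Hartree-Fock equations numerically [4,5]. They found a QP avalanche after a time $\tau_c$. They also proposed that $\tau_c$ diverges at large level spacing $\Delta$, so that a small trap could escape thermalization without being integrable [5]. Later work traced the avalanche to parametric resonance, added collisions and compared the theory with experiments [6,7]. Similar instabilities occur in elongated junctions [8]. All these studies use approximate dynamics or finite integration times.

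Rigorous results do not reach infinite times in this setting either. The error bounds for Bogoliubov theory generally grow exponentially in time [9]. Linear growth was recently obtained near a stationary condensate, while time-independent error bounds rely on dispersion, which a trap lacks (see Ref. [10] and references therein). Energy conservation does not help, since the oscillation carries an excess energy of order $N$. Closest in its physical conclusion is the theory of many-body scars in long-range spin systems by Lerose *et al.* [11]. They solve an effective Hamiltonian that is quadratic in an extensive set of excitations, and check the solution for self-consistency.

The obstacle is that perturbation theory, to any order, yields only approximate eigenstates. These may hybridize with highly excited states of nearly the same energy [12]. Hassell showed that such resonances can be controlled by varying a parameter [13]. Gomes and Hassell used this idea to prove non-ergodicity and partial concentration of eigenfunctions in nearly integrable systems [14]; see also Ref. [15]. To keep the QP number of order one we need more. Hybridization must be excluded to every order in $1/N$, for all relevant eigenstates and all large $N$.

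Here we achieve this with the single physical parameter $\Delta$. We prove that, for almost every $\Delta$, linear stability of the Josephson orbit is equivalent to a bound on the exact QP number that holds for all $N$ and all times. The mechanism is that a many-body level moves with $\Delta$ at a rate that measures its QP content. Levels with few and with many QPs therefore cross quickly, and rarely have the chance to mix. Besides Hassell's idea we use Krein's theory of Floquet multipliers [16], the quantum Birkhoff normal form [17] and Kato's adiabatic generator [18].

Section II introduces the model. Section III develops the general tools, and Section IV uses them to localize the exact eigenstates. The main theorem is stated and its proof completed in Section V. Section VI discusses its scope, and the Appendix bounds the size of the unstable set.

## II. THE MODEL HAMILTONIAN

We take two condensate modes $a_1,a_2$ and $M$ excited modes $b_n$, all treated as operators. In units of the Josephson coupling,

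$$
H=H_{BEC}+\Delta\,Q+H_{int},\qquad Q=\sum_{n=1}^M e_n b_n^\dagger b_n , \tag{1}
$$

$$
H_{BEC}=-(a_1^\dagger a_2+a_2^\dagger a_1)+\frac{u}{2N}\sum_{w=1}^2 a_w^\dagger a_w^\dagger a_wa_w ,
$$

with $e_n>0$ and $\Delta>0$. The QP number is $\mathcal N=\sum_n b_n^\dagger b_n$. The model of Ref. [5] has $e_n=n$ and, with $b=\sum_nb_n$,

$$
\begin{aligned}
H_{int}={}&\frac{j'}{N}\Big[(a_1^\dagger a_2+a_2^\dagger a_1)b^\dagger b+\tfrac12(a_1^\dagger a_2^\dagger bb+h.c.)\Big]\\
&+\frac kN\sum_w\Big[a_w^\dagger a_wb^\dagger b+\tfrac14(a_w^\dagger a_w^\dagger bb+h.c.)\Big]+\frac{u'}{2N}b^\dagger b^\dagger bb .
\end{aligned}\tag{2}
$$

More generally, $H_{int}$ may be any Hermitian, number-conserving operator with the following properties:

1. It is a one-body term plus $1/N$ times a normal-ordered two-body term, with coefficients independent of $N$ and $\Delta$.
2. Every monomial contains at least two QP operators.
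3. It is invariant under a mirror operation $a_1\leftrightarrow a_2$, $b_n\to\pm b_n$.

We work in the $N$-particle space $\mathcal H_N$, whose dimension is $D=O(N^{M+1})$. Initially all atoms are condensed,

$$
\psi=(N!)^{-1/2}\big(\alpha_1(0)a_1^\dagger+\alpha_2(0)a_2^\dagger\big)^N|0\rangle,\qquad|\alpha(0)|=1 .
$$

Expectation values in the state $e^{-iHt}\psi$ are written $\langle\cdot\rangle_t$.

Replacing $(a_w,b_n)$ by $\sqrt N\zeta$, with $\zeta=(\alpha,\beta)\in\mathbb C^2\times\mathbb C^M$, gives the classical energy per particle,

$$
h_0=h_J(\alpha)+\beta^\dagger\big(\Delta e+\Sigma(\alpha)\big)\beta+\tfrac12\big(\beta^\dagger\Omega(\alpha)\beta^*+c.c.\big)+O(|\beta|^3), \tag{3}
$$

where $e=\mathrm{diag}(e_n)$. For $|\alpha|=1$ one has $h_J=\frac u4(1+z^2)-\sqrt{1-z^2}\cos\theta$, in terms of the imbalance $z$ and the relative phase $\theta$.

We assume that $E=h_J(\alpha(0))$ is not a critical value of $h_J$ on the Bloch sphere. This excludes only stationary states and the separatrix. In Bloch coordinates $(s_x,s_y,z)$ the level set obeys $s_x=\frac u4(1+z^2)-E$, so that $s_y^2=1-z^2-s_x^2$ is concave in $z^2$. It is therefore either one closed orbit or two mirror-image, self-trapped orbits. We will need the submanifolds

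$$
\mathcal C=\{\beta=0\},\qquad \mathcal T=\{\beta=0,\ |\alpha|=1,\ h_J=E\}.
$$

Because of the global phase, $\mathcal T$ consists of one or two tori.

The two-mode solution has the form $\alpha(t)=e^{-i\mu t}\tilde\alpha(\omega t)$, where $\tilde\alpha$ is $2\pi$-periodic and $T=2\pi/\omega$ is the Josephson period. Neither $\mu$ nor $\omega$ depends on $\Delta$. With $\tilde\beta=e^{i\mu t}\beta$ and $\xi=(\tilde\beta,\tilde\beta^*)$, the Bogoliubov equations are

$$
i\dot\xi=\tau_3\begin{pmatrix}\Delta e+\Sigma-\mu&\Omega\\ \Omega^*&\Delta e+\Sigma^*-\mu\end{pmatrix}\xi . \tag{4}
$$

Here $\tau_3=\mathrm{diag}(1,-1)$, a star denotes complex conjugation, and $\Sigma,\Omega$ are evaluated at $\tilde\alpha(\omega t)$. The propagator $Y(t)$ satisfies $Y^\dagger\tau_3Y=\tau_3$. The eigenvalues $\rho$ of $Y(T)$ are the Floquet multipliers, and the growth rate is

$$
\lambda(\Delta)=T^{-1}\max_\rho\ln|\rho|\ \ge0 .
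$$

## III. GENERAL FORMALISM

Constants $C$ and the symbol $O(\cdot)$ never depend on $N$. They may depend on $\Delta$ and on the other fixed parameters.

### A. Phase-space calculus and power counting

We introduce the effective Planck constant and two scales,

$$
\hbar=1/N,\qquad \eta=N^{-2/5},\qquad L=N^{1/5},
$$

so that $\hbar L=\eta^2$. Let $\mathrm{Op}$ denote Weyl quantization, with $\mathrm{Op}(\zeta)=\sqrt\hbar\,(a_w,b_n)$. A *symbol* is a smooth function with an asymptotic expansion $f\sim\sum_j\hbar^jf_j(\zeta)$, all derivatives being bounded by a fixed power of $1+|\zeta|$. It is *invariant* if it does not depend on the global phase of $\zeta$. In that case $\mathrm{Op}(f)$ preserves $\mathcal H_N$. For example, $\hbar H=\mathrm{Op}(h)$, with leading term (3).

We use three standard facts [19].

**(a)** $\mathrm{Op}(f)\mathrm{Op}(g)=\mathrm{Op}(f\star g)$, where the $j$-th term of the Moyal product carries $\hbar^j$ and $j$ derivatives of each factor. Only odd $j$ contribute to $\delta_gf=(i/\hbar)(g\star f-f\star g)$. The leading term of $\delta_gf$ is the derivative of $f$ along the Hamiltonian flow of $g_0$.

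**(b)** $\mathrm{Op}(f)$ is bounded, uniformly in $N$, on states with at most $2N$ particles.

**(c)** (Egorov's theorem.) Let $G$ be a real, compactly supported, possibly time-dependent symbol. Let $\mathcal U$ be the evolution generated by $\mathrm{Op}(G)/\hbar$ over a fixed time, and $\kappa$ the classical flow of $G_0$. Then $\mathcal U^\dagger \mathrm{Op}(f)\mathcal U$ has the symbol $(f+\sum_{j\ge1}\hbar^jL_jf)\circ\kappa$. Here $L_j$ is a differential operator of order at most $2j$, and $L_1$ is of first order.

We say that $f$ has *weight* $r$ on a submanifold if each $f_j$ vanishes there to order at least $r-2j$. By (a), weights add under $\star$, and $\delta_gf$ has the sum of the two weights minus 2. By (c), conjugation preserves weights whenever $\kappa$ preserves the submanifold. It then sends a symbol $f$ of weight 2 to $f\circ\kappa$, up to weight 3.

Weights control operators as follows. If $f$ has weight $r$ on $\mathcal C$, then

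$$
\|\mathrm{Op}(f)\Phi\|\le C\hbar^{r/2}\|(\mathcal N+1)^{r/2}\Phi\|,\qquad\Phi\in\mathcal H_N . \tag{5}
$$

If $f$ has weight $r$ on $\mathcal T$, choose any invariant symbol $y$ with $y_0=h_J-E+O(|\beta|^2)$. On $\mathcal H_N$ there are then two representations as finite sums,

$$
\mathrm{Op}(f)=\sum\hbar^jB_m\,\mathrm{Op}(g)\,\mathrm{Op}(y)^n=\sum\hbar^j\,\mathrm{Op}(g')\,B_m\,\mathrm{Op}(y)^n,\qquad 2j+m+n\ge r. \tag{6}
$$

Here $g,g'$ are symbols, and $B_m$ is a monomial of degree $m$ in the rescaled QP operators $\mathrm{Op}(\beta),\mathrm{Op}(\beta^*)$.

To prove (6), note that $\beta,\beta^*,y_0$ and $|\zeta|^2-1$ have the common zero set $\mathcal T$ and independent differentials there. By Taylor's formula and a partition of unity, $f_0$ is a sum of monomials of degree $r$ in these functions, with symbols as coefficients. Replace the pointwise products by Moyal products in the desired order, with $|\zeta|^2-1$ on the far right. The result differs from $f$ by $\hbar$ times a symbol of weight $r-2$, and we proceed by induction. Since $\mathrm{Op}(|\zeta|^2-1)=\hbar(M+2)/2$ on $\mathcal H_N$, Eq. (6) follows. The same argument with $\beta,\beta^*$ alone, together with (b), gives (5).

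We also need two properties of the initial state. It is the projection onto $\mathcal H_N$ of the coherent state at $\zeta_0=(\alpha(0),0)$, multiplied by a factor $O(N^{1/4})$. For a real invariant symbol $f$, Taylor expansion at $\zeta_0$ therefore gives $\|(\mathrm{Op}(f)-f_0(\zeta_0))^r\psi\|=O(N^{1/4-r/2})$ for every $r$. Hence

$$
\big\|\mathbf 1\big(|\mathrm{Op}(f)-f_0(\zeta_0)|>\eta\big)\psi\big\|=O(N^{-p})\quad\text{for every }p . \tag{7}
$$

Suppose in addition that $f_0=O(|\beta|^2)$ and that $f-f_0$ has weight 3 on $\mathcal C$. Then

$$
N\langle\psi,\mathrm{Op}(f)\psi\rangle=\frac12\sum_n\frac{\partial^2f_0}{\partial\beta_n\partial\beta_n^*}(\zeta_0)+O(\eta). \tag{8}
$$

Indeed, by (5) only the part of $f_0$ quadratic in $\beta$ matters. In the QP vacuum $\mathrm{Op}(|\beta_n|^2)$ has expectation $\hbar/2$, and the other quadratic monomials have expectation zero. Equation (7) applies to the $\alpha$-dependent coefficients.

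### B. Floquet modes as functions of the level spacing

The matrix $Y(T)$ is an entire function of $\Delta$. Off a discrete set its eigenvalues are locally analytic and have constant multiplicities [18]. On each remaining interval, $|\rho|^2-1$ either vanishes identically or has isolated zeros. The rank of $Y(T)-\rho$ is constant there except at isolated points.

After discarding countably many values of $\Delta$, every zero of $\lambda$ thus has a neighborhood with two properties. All multipliers are of the form $e^{-i\nu T}$ with $\nu(\Delta)$ real analytic, and the eigenspaces have analytic bases.

We now follow Krein's argument [16]. A prime on a $\Delta$-dependent quantity denotes $d/d\Delta$, and $\mathbf e=e\oplus e$. From (4),

$$
Y(T)'=-iY(T)\,\tau_3\int_0^TY(t)^\dagger\,\mathbf e\,Y(t)\,dt .
$$

Let $\xi_1,\xi_2$ belong to the same multiplier $\rho=e^{-i\nu T}$. Differentiate $Y(T)\xi_2=\rho\xi_2$, multiply by $\xi_1^\dagger\tau_3$, and use $\xi_1^\dagger\tau_3Y(T)=\rho\,\xi_1^\dagger\tau_3$. This gives

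$$
\nu'\,\xi_1^\dagger\tau_3\xi_2=\frac1T\int_0^T\xi_1(t)^\dagger\,\mathbf e\,\xi_2(t)\,dt . \tag{9}
$$

The right side is positive definite, so $\tau_3$ is definite on each eigenspace. This excludes Jordan blocks, because an eigenvector in the range of $Y(T)-\rho$ would have zero $\tau_3$-norm. Different eigenspaces are $\tau_3$-orthogonal, and the symmetry $(\mathbf u,\mathbf v)\to(\mathbf v^*,\mathbf u^*)$ of (4) reverses the sign of the norm.

Consequently there are $M$ solutions

$$
\xi_j(t)=e^{-i\nu_jt}\big(\mathbf u_j(\omega t),\mathbf v_j(\omega t)\big),\qquad \xi_i^\dagger\tau_3\xi_j=\delta_{ij},\qquad \nu_j'>0, \tag{10}
$$

with $2\pi$-periodic $\mathbf u_j,\mathbf v_j$. Together with their conjugates they form a basis. The coefficient of $\xi_j$ in a general solution is $c_j=\mathbf u_j(0)^\dagger\beta(0)-\mathbf v_j(0)^\dagger\beta(0)^*$.

Let $q=\sum_ne_n|\beta_n|^2=\frac12\xi^\dagger\mathbf e\,\xi$. Cross terms between different multipliers average to zero, so Eq. (9) yields

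$$
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau q\,dt=\sum_j\nu_j'|c_j|^2 . \tag{11}
$$

Finally, a zero of $\mathbf m\cdot\boldsymbol\nu-l\omega$ with nonzero derivative is isolated. Discarding countably many further points, we may therefore assume that for all $\mathbf m\in\mathbb Z^M$,

$$
\mathbf m\cdot\boldsymbol\nu'\ne0\quad\Longrightarrow\quad\mathbf m\cdot\boldsymbol\nu\notin\omega\mathbb Z . \tag{12}
$$

Resonances that persist on an interval of $\Delta$, such as degeneracies due to symmetry, remain allowed. They conserve the positive quantity

$$
X=\sum_j\nu_j'\,b_j^\dagger b_j ,
$$

which is why we choose these weights. The operators $X$, $Q$ and $\mathcal N$ commute and bound one another up to constants.

### C. Motion of the many-body levels

In this subsection we use only that $H=H(0)+\Delta Q$ is a Hermitian $D\times D$ matrix. By Rellich's theorem [18], $H=\sum_a\mathcal E_a\mathcal P_a$, where the distinct eigenvalue functions $\mathcal E_a$ and the projections $\mathcal P_a$ are analytic for all real $\Delta$. Kato's generator $A=\sum_a\mathcal P_a'\mathcal P_a$ satisfies $\mathcal P_a'=[A,\mathcal P_a]$. Differentiating $H$ gives

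$$
Q=\bar Q+[A,H],\qquad \bar Q=\sum_a\mathcal E_a'\mathcal P_a,\qquad[\bar Q,H]=0 . \tag{13}
$$

Although $A$ is large at narrow avoided crossings, it always obeys

$$
\int_{-\infty}^{\infty}\|A\|\,d\Delta\le4D^5 . \tag{14}
$$

We prove this by counting algebraic degrees, a device familiar from localization theory [20]. The polynomial $w(\Delta,x)=\prod_a(x-\mathcal E_a)$ is the square-free part of $\det(x-H)$ and has total degree at most $D$. The matrix polynomial

$$
W(\Delta,x)=\frac{w(\Delta,H)-w(\Delta,x)}{H-x}
$$

has degree at most $D-1$ and satisfies $W(\Delta,\mathcal E_a)=\partial_xw(\Delta,\mathcal E_a)\,\mathcal P_a$.

Let $f(\Delta)=\mathrm{Tr}(K\mathcal P_a)$ be the real or imaginary part of a matrix element of $\mathcal P_a$, with $K$ a fixed matrix. Suppose that $f$ is not constant. For any number $s$, the polynomial $F_s=\mathrm{Tr}(KW)-s\,\partial_xw$ equals $(f-s)\,\partial_xw$ on the graph of $\mathcal E_a$, so it does not vanish identically there. The irreducible factor of $w$ that vanishes on this graph therefore does not divide $F_s$.

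By Bézout's theorem, $f(\Delta)=s$ has at most $D^2$ solutions. Since $|f|\le1$, integration over $s$ gives $\int|f'|\,d\Delta\le2D^2$. Summing over $2D^2$ real matrix entries and at most $D$ projections proves (14).

It follows that $\sum_NN^{-2}D^{-5}\|A\|$ is integrable in $\Delta$, and hence finite almost everywhere. For almost every $\Delta$ we thus have

$$
\|A\|\le CN^{5M+7}\quad\text{for all }N . \tag{15}
$$

We call $\Delta$ *admissible* if $\lambda(\Delta)=0$, if it was not discarded in Section III B, and if (15) holds. Almost every zero of $\lambda$ is admissible.

## IV. EXACT DYNAMICS IN THE DRESSED BASIS

We fix an admissible $\Delta$ and a large integer $r$. A quantity is called *negligible* if it is $O(N^{\gamma_0-\gamma_1r})$, uniformly in time, with $\gamma_0$ and $\gamma_1>0$ independent of $r$. This property survives square roots and multiplication by $D$, by $\|A\|$, or by any fixed power of $N$.

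### A. Normal form

We construct a unitary $\mathcal U$ on $\mathcal H_N$ such that $\tilde H=\mathcal U^\dagger H\mathcal U$ satisfies

$$
\hbar\tilde H=\mathrm{Op}(\tilde h),\qquad\tilde h=Z+R,\qquad[\mathrm{Op}(Z),X]=0, \tag{16}
$$

where $R$ has weight $r$ on $\mathcal T$. Both $\tilde h_0$ and $Z_0$ will equal $h_J+O(|\beta|^2)$. The unitary is a finite product of evolutions of type (c), with invariant generators obeying $G_0=O(|\beta|^2)$. Their classical flows fix $\mathcal C$ pointwise and shift $\alpha$ only by $O(|\beta|^2)$.

Near a torus of $\mathcal T$ we parametrize $\alpha$ by $I=(|\alpha|^2-1,\,h_J-E)$ and two angles. These are chosen so that $\alpha=e^{-i\varphi}\tilde\alpha(\vartheta)$ on the torus, and so that a global phase change shifts only $\varphi$. We put $\tilde\beta=e^{i\varphi}\beta$. All generators are multiplied by an invariant cutoff equal to one near the torus. If there are two tori, we treat them with disjoint cutoffs. By mirror symmetry they have the same $\nu_j$.

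The first step removes the periodic driving. The vectors $(\mathbf u_j,\mathbf v_j)$ and their conjugates are the columns of a loop $S(\vartheta)$ of Bogoliubov matrices. This group retracts onto $U(M)$, and its loops are classified by the winding number of $\det(\mathbf u_1,\dots,\mathbf u_M)$. Adding a multiple of $\omega$ to $\nu_1$ makes this number zero and does not affect (12). There is then a smooth family of loops $S_s$ from $S_0=1$ to $S_1=S$.

We take as generator the real quadratic form in $\tilde\beta$ that generates $(\partial_sS_s)S_s^{-1}$. Its flow $\kappa_1$ acts on $\tilde\beta$, to first order at $\mathcal T$, as $S(\vartheta)$. After this conjugation the linearized motion is $\tilde\beta_j\propto e^{-i\nu_jt}$. The quadratic part of the symbol on $\mathcal T$ is thus $\sum_j(\nu_j+\mu)|\beta_j|^2$.

Call a monomial $\beta^{\mathbf m}\beta^{*\mathbf n}$ *neutral* if $(\mathbf m-\mathbf n)\cdot\boldsymbol\nu'=0$. Its quantization, with any $\alpha$-dependent coefficient, commutes exactly with $X$. Let $Z$ collect the neutral terms of degree at most 2 in the Taylor expansion in $\beta$. We then have (16) with $R$ of weight 3.

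Suppose now that (16) holds with $R$ of weight $p\ge3$. Move the neutral Taylor terms of degree at most $p$ from $R$ into $Z$. Up to weight $p+1$, what remains near $\mathcal T$ is a finite sum of non-neutral terms

$$
\hbar^jI^{\mathbf a}\,g(\vartheta)\,\tilde\beta^{\mathbf m}\tilde\beta^{*\mathbf n},\qquad2j+|\mathbf a|+|\mathbf m|+|\mathbf n|=p . \tag{17}
$$

Along the flow of $\tilde h_0$, the derivative $\dot I$ has weight 2, $\dot\vartheta-\omega$ has weight 1, and $\dot{\tilde\beta}_j+i\nu_j\tilde\beta_j$ has weight 2. By (a), the $\hbar$-corrections to $\delta_{\tilde h}$ raise weights by at least one. Up to weight $p+1$, therefore, $\delta_{\tilde h}$ acts on (17) as

$$
g\ \longmapsto\ \big[\omega\partial_\vartheta-i(\mathbf m-\mathbf n)\cdot\boldsymbol\nu\big]g . \tag{18}
$$

By (12), this operator can be inverted on smooth periodic functions by Fourier series. We obtain a real generator $G$ of weight $p$ with $\delta_{\tilde h}G=R$ up to weight $p+1$. Since $R_0=O(|\beta|^2)$, also $G_0=O(|\beta|^2)$.

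Conjugation by $e^{-i\mathrm{Op}(G)/\hbar}$ turns $\tilde h$ into $\tilde h-\delta_{\tilde h}G$ plus an integral of conjugates of $\delta_G^2\tilde h$. The latter has weight $2p-2\ge p+1$. This completes the induction and proves (16).

We need two properties of $\tilde Q=\mathcal U^\dagger Q\,\mathcal U$. First, the symbols of $\hbar(\tilde Q+1)$ and $\hbar\,\mathcal U(X+1)\mathcal U^\dagger$ have weight 2 on $\mathcal C$. Applying (5) to their $p$-th powers gives

$$
C_p^{-1}\|(X+1)^p\Phi\|\le\|(\tilde Q+1)^p\Phi\|\le C_p\|(X+1)^p\Phi\| \tag{19}
$$

for every positive integer $p$, with $C_p\geq1$. Since the square root is operator monotone,

$$
C_1^{-1}(X+1)\le\tilde Q+1\le C_1(X+1). \tag{20}
$$

Second, let $P_x=\mathbf 1(X\le x)$ and $\ell=r\max_j\nu_j'$. The Taylor polynomial of degree $r-1$ in $\beta$ of the symbol of $\hbar\tilde Q$ changes $X$ by less than $\ell$. By (5), the remainder is $O(\eta^r)$ on the range of $P_L$. Thus, uniformly for $0\le x\le L$,

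$$
(1-P_x)\tilde QP_x=(P_{x+\ell}-P_x)\,\tilde Q\,(P_x-P_{x-\ell})+\text{negligible}. \tag{21}
$$

### B. Localization of the eigenstates

Choose an orthonormal basis of joint eigenvectors $\Phi$ of $\tilde H$ and $\mathcal U^\dagger\bar Q\,\mathcal U$. Each has an energy $\mathcal E$ and a slope $\sigma=\mathcal E'$. Let $\Pi$ project onto the energy window $|\hbar\mathcal E-E|\le\eta$. From now on $\Phi$ lies in this window and $0\le x\le L$. All estimates are uniform in $\Phi$ and $x$.

We first show that $P_x\Phi$ is an approximate eigenvector. The first form of (6), with $y=\tilde h-E$, and the bound $\|P_xB_m\|\le C\eta^m$ give

$$
(\mathrm{Op}(Z)-\hbar\mathcal E)P_x\Phi=-P_x\mathrm{Op}(R)\Phi=O(\eta^r).
$$

Hence $(\mathrm{Op}(Z)-E)^nP_x\Phi=(\hbar\mathcal E-E)^nP_x\Phi+O(\eta^r)$. The second form of (6), now with $y=Z-E$, then gives $\mathrm{Op}(R)P_x\Phi=O(\eta^r)$. Adding the two results,

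$$
\|(\tilde H-\mathcal E)P_x\Phi\|\le CN\eta^r . \tag{22}
$$

Write $\Phi_<=P_x\Phi$, $\Phi_>=\Phi-\Phi_<$ and $n(x)=\|\Phi_<\|^2$. Both pieces satisfy the bound (22). At this stage both could still have sizable norm, which is the hybridization we must exclude.

For any vector $\Psi$, Eq. (13) gives

$$
\langle\Psi,(\tilde Q-\sigma)\Phi\rangle=-\langle(\tilde H-\mathcal E)\Psi,\ \mathcal U^\dagger A\,\mathcal U\Phi\rangle .
$$

For $\Psi=\Phi_\lessgtr$ the right side is negligible, by (15) and (22). On the left we split $\Phi=\Phi_<+\Phi_>$ and estimate the cross term by (21) and (19). The result is

$$
\big|\langle\Phi_\lessgtr,(\tilde Q-\sigma)\Phi_\lessgtr\rangle\big|\le C_1(x+1)\big[n(x+\ell)-n(x-\ell)\big]+\text{negligible}. \tag{23}
$$

We iterate this inequality as in Widman's hole-filling method [21]. Fix $0<\epsilon\le1/5$ and put $x_1=N^{\epsilon/4}$, $x_2=N^{3\epsilon/4}$ and $\gamma=2C_1^2/(1+2C_1^2)<1$. For large $N$ there are two cases.

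*Fast levels, $\sigma>N^{\epsilon/2}$.* For $x_1\le x\le2x_1$, Eq. (20) shows that the left side of (23) for $\Phi_<$ is at least $(x+1)n(x)$. Since $n$ is nondecreasing,

$$
n(x-\ell)\le\gamma\,n(x+\ell)+\text{negligible}.
$$

Iterating about $x_1/2\ell$ times shows that $\|P_{x_1}\Phi\|$ is negligible.

*Slow levels, $\sigma\le N^{\epsilon/2}$.* For $x_2/2\le x\le x_2$, the left side of (23) for $\Phi_>$ is at least $(x+1)[1-n(x)]/(2C_1)$. Therefore

$$
1-n(x+\ell)\le\gamma\,[1-n(x-\ell)]+\text{negligible}.
$$

Iterating about $x_2/4\ell$ times shows that $\|(1-P_{x_2})\Phi\|$ is negligible.

No eigenstate in the window thus has appreciable weight both below $x_1$ and above $x_2$. There are at most $D$ such states, so

$$
\sup_{t\in\mathbb R}\big\|(1-P_{x_2})e^{-i\tilde Ht}\,\Pi P_{x_1}\big\|\le\sum_\Phi\|(1-P_{x_2})\Phi\|\,\|P_{x_1}\Phi\|\quad\text{is negligible}. \tag{24}
$$

## V. RESULTS

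We can now state the main result.

**Theorem.** *Fix $M$, the numbers $e_n$, the couplings and the initial condensate as in Section II. For Lebesgue-almost every $\Delta$ with $\lambda(\Delta)=0$, the exact dynamics satisfies*

$$
\sup_N\ \sup_{t\in\mathbb R}\ \langle\mathcal N\rangle_t<\infty, \tag{25}
$$

$$
\sup_{t\in\mathbb R}\ \big\langle\mathbf 1(\mathcal N>N^\epsilon)\big\rangle_t=O(N^{-p})\quad\text{for all }\epsilon,p>0, \tag{26}
$$

$$
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\langle Q\rangle_t\,dt=\sum_{j=1}^M\frac{d\nu_j}{d\Delta}\Big(|\mathbf v_j(0)|^2+\frac12\Big)-\frac12\sum_{n=1}^Me_n+O(N^{-1/5}). \tag{27}
$$

*For every $\Delta$ with $\lambda(\Delta)>0$, the supremum in (25) is infinite. As $\Delta_0\to\infty$, the set of $\Delta>\Delta_0$ with $\lambda(\Delta)>0$ has measure $O(\Delta_0^{-p})$ for every $p$.*

The last statement is proved in the Appendix. For the first three, let $\Delta$ be admissible and put $\tilde\psi(t)=\mathcal U^\dagger e^{-iHt}\psi$.

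We begin with (26). By (7), $(1-\Pi)\tilde\psi(0)$ is smaller than any power of $1/N$. The same holds for $(1-P_{x_1})\tilde\psi(0)$, by (19) and $Q\psi=0$. Equation (24) then shows that

$$
\sup_t\|(1-P_{x_2})\tilde\psi(t)\|\quad\text{is negligible}. \tag{28}
$$

Given $p$, choose $r$ large enough. Since $X\le CN$, Eqs. (19) and (28) give $\langle\mathcal N^{2p}\rangle_t\le Cx_2^{2p}$. By Markov's inequality the probability of $\mathcal N>N^\epsilon$ is at most $CN^{-\epsilon p/2}$. As $p$ is arbitrary, and small $\epsilon$ suffices, this proves (26).

To obtain the $N$-independent bound, we show that $X$ is nearly conserved forever. Consider first time intervals of length $\tau_N=N^{5M+8}$. Let $F=\min(X,L)=\int_0^L(1-P_x)\,dx$. By (22), all matrix elements of $[\tilde H,F]$ within the energy window are negligible, and so is $\|\Pi[\tilde H,F]\Pi\|$. By (28), $X$ may be replaced by $F$ in the state $\tilde\psi(t)$. Hence

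$$
X(t)=\langle\tilde\psi(t),X\tilde\psi(t)\rangle
$$

varies negligibly over any interval of length $\tau_N$.

Next we tie $X(t)$ to the exactly conserved $\bar Q$. We have $\mathrm{Op}(q)=\hbar(Q+\frac12\sum_ne_n)$. All generators after the first have weight at least 3 on $\mathcal T$, so the symbol of $\mathcal U^\dagger\mathrm{Op}(q)\mathcal U$ is $q\circ\kappa_1$ up to weight 3. To this accuracy it is a quadratic form in $\tilde\beta$ with $\vartheta$-dependent coefficients.

The Fourier terms of this form that are annihilated by (18) make up its average along the linearized motion. By (11), this average is $\sum_j\nu_j'|\beta_j|^2$. All other Fourier terms lie in the range of (18). There are thus an invariant symbol $g$ and a symbol $R_3$ of weight 3 on $\mathcal T$ such that

$$
\tilde Q=X+Q_0+iN[\tilde H,\mathrm{Op}(g)]+N\,\mathrm{Op}(R_3),\qquad Q_0=\tfrac12\sum_j(\nu_j'-e_j). \tag{29}
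$$

We take the expectation of (29) in $\tilde\psi(t)$ and average over $[t_0,t_0+\tau_N]$, with $t_0$ arbitrary. By (13) and (15), the left side becomes $\langle\bar Q\rangle_0+O(1/N)$. The commutator is a time derivative and contributes $O(N/\tau_N)$. In the last term we may insert $P_L$ on the left and $\Pi$ on the right at negligible cost. The first form of (6) then bounds it by $CN\eta^3=CN^{-1/5}$. For $r$ large enough we conclude that

$$
X(t_0)=\langle\bar Q\rangle_0-Q_0+O(N^{-1/5})\quad\text{uniformly in }t_0\in\mathbb R . \tag{30}
$$

By (20), $X(0)\le C_1$. Equation (30) therefore bounds $X(t)$ for all times, and (20) bounds $\langle Q\rangle_t$. This proves (25) for large $N$. The finitely many remaining $N$ are covered by $\mathcal N\le N$.

By (13), the left side of (27) equals $\langle\bar Q\rangle_0$, which we evaluate from (30) at $t_0=0$. The symbol of $\hbar\,\mathcal U(X+\frac12\sum_j\nu_j')\mathcal U^\dagger$ has the quadratic part $\sum_j\nu_j'|c_j|^2$ at $\zeta_0$. Using (8) and $|\mathbf u_j|^2-|\mathbf v_j|^2=1$, we find

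$$
X(0)=\sum_j\nu_j'|\mathbf v_j(0)|^2+O(\eta),
$$

and (27) follows.

It remains to treat the unstable case. For any $\Delta$, multiply $h$ by an invariant cutoff equal to one near $|\zeta|=1$. On $\mathcal H_N$ this changes $H$ by less than any power of $1/N$, as division by powers of $|\zeta|^2-1$ shows. At fixed $t$ we may then apply (c) and (8) to $q$. This gives the familiar Bogoliubov limit [9],

$$
\lim_{N\to\infty}\langle Q\rangle_t=Q_B(t)=\sum_{n,m}e_n|V_{nm}(t)|^2, \tag{31}
$$

where $V$ is the upper right block of $Y$. If $\lambda>0$, then $Y(t)$ is unbounded. Since $Y^\dagger\tau_3Y=\tau_3$, so is $V(t)$, and the supremum in (25) is infinite. This completes the proof.

The theorem decides the fate of the characteristic time. Define $\tau_c$ as the first time at which $\langle\mathcal N\rangle_t$ exceeds a threshold $n_*$. In the unstable case, $\tau_c$ is finite for every fixed $n_*$ once $N$ is large. For almost every stable $\Delta$, we have $\tau_c=\infty$ as soon as $n_*$ exceeds a constant independent of $N$. In particular, at large $N$ no fixed fraction of the atoms is ever excited.

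The Josephson motion also keeps its energy. On $\mathcal H_N$ one has $|\langle\Delta Q+H_{int}\rangle_t|\le C\langle\mathcal N+1\rangle_t$. Hence $\langle H_{BEC}\rangle_t$ changes only by $O(1)$ over all times, out of an excess energy of order $N$. The conservation laws alone would permit much more. Since $E$ is not critical, $\alpha$ can be adjusted for any small $\beta$ so that both $|\zeta|=1$ and $h_0=E$ hold.

Finally, Eqs. (8) and (11) show that the constant in (27) is the time average of $Q_B(t)$. The limits $N\to\infty$ and $\tau\to\infty$ therefore commute for the mean excitation energy $\Delta\langle Q\rangle$. As a check, take $M=1$, $e_1=1$ and constant coefficients in (4). The formula gives $|\Omega|^2/(2\nu^2)$, which is the average of $Q_B(t)=|\Omega|^2\sin^2(\nu t)/\nu^2$.

## VI. CONCLUSIONS AND DISCUSSION

We have proved that the junction of Refs. [4,5] can avoid thermalization forever under its exact dynamics, with all collisions included and with no assumption of integrability. Up to a null set of level spacings, the QP number stays of order one precisely when the $2M\times2M$ linear system (4) has no exponentially growing solution. This is the case for all $\Delta>0$ outside a set of finite length. The divergence of $\tau_c$ suggested by the numerics is thereby established, with an exact criterion and a formula for the residual excitation.

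The class of Hamiltonians is wider than Eq. (2). It includes, for example, two tunnel-coupled rings with contact interactions and a momentum cutoff. There, momentum conservation forbids terms with a single QP operator, and the degeneracy of opposite momenta is allowed by (12).

The result has several limits. The number $M$ is fixed, which is essential for the polynomial bound (15). Terms linear in the QP operators are excluded, as in Ref. [5]. The constants are not explicit, and the argument does not certify any individual value of $\Delta$. In the unstable case we show only that every fixed threshold is crossed, and we do not follow the avalanche. Lastly, the theorem concerns the transfer of particles and energy to the excited levels. It does not exclude dephasing of $\langle z\rangle_t$ within the two condensate modes, or tunneling between the two self-trapped orbits. Whether $\tau_c$ can be infinite for infinitely many trap levels is left open.

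## APPENDIX: TOTAL LENGTH OF THE INSTABILITY WINDOWS

We show that the unstable part of $[\Delta_0,\Delta_0+1]$ has measure $O(\Delta_0^{-p})$ for every $p$. Summing over unit intervals then gives the last statement of the theorem.

Suppose the off-diagonal block $\Omega$ in (4) is $O(\Delta^{-n})$, together with its time derivatives. Initially $n=0$. Apply the periodic Bogoliubov transformation

$$
\xi=e^{\Lambda}\xi_{new},\qquad \Lambda=\begin{pmatrix}0&\Gamma\\ \Gamma^*&0\end{pmatrix},\qquad \Gamma_{ij}=-\frac{\Omega_{ij}}{\Delta(e_i+e_j)},
$$

which leaves the multipliers unchanged. The commutator $\Delta[\tau_3\mathbf e,\Lambda]$ cancels the off-diagonal blocks. All other new terms are $O(\Delta^{-n-1})$, smooth in $t$ and analytic in $1/\Delta$.

After $p$ steps the propagator over one period is

$$
\mathrm{diag}(Y_0,Y_0^*)+O(\Delta^{-p}).
$$

Here $Y_0$ is unitary, and its Hermitian generator has $\Delta$-derivative $e+O(\Delta^{-2})$. Its eigenvalues $e^{-i\phi_j}$ can be labeled analytically in $\Delta$ [18]. The calculation leading to (9) shows that, for large $\Delta$, every $\phi_j'$ lies between two positive constants.

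If $\lambda>0$, there is an eigenvector $(\mathbf u,\mathbf v)$ whose multiplier has $|\rho|\ne1$. Conservation of the $\tau_3$-norm forces $|\mathbf u|=|\mathbf v|$. Therefore

$$
|(Y_0-\rho)\mathbf u|\le C\Delta^{-p}|\mathbf u|,\qquad|(Y_0^*-\rho)\mathbf v|\le C\Delta^{-p}|\mathbf v| .
$$

Both matrices are unitary, so $\rho$ lies within $C\Delta^{-p}$ of both spectra. Some sum $\phi_i+\phi_j$ is then within $O(\Delta^{-p})$ of $2\pi\mathbb Z$. Each of these finitely many sums increases at a rate bounded above and below. On a unit interval of $\Delta$ this condition can therefore hold only on a set of measure $O(\Delta_0^{-p})$.
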